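\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Stab}{\operatorname{Stab}}

\title[A direct proof of Omori's presentation]{A direct proof of the infinite presentation for the mapping class group of a non-orientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Omori's presentation for the mapping class group of a non-orientable surface by Dehn twists and crosscap pushing maps. The proof is an induction on the genus, and it assumes no finite presentation or generating set for this group.
\end{abstract}

\maketitle

\section{Introduction}

For a compact connected surface $S$, the {\it mapping class group} $\M(S)$ consists of the isotopy classes of diffeomorphisms which are the identity on $\partial S$, and which preserve the orientation if $S$ is orientable. In the orientable case, Gervais~\cite{Gervais} and Luo~\cite{Luo} presented $\M(S)$ with all Dehn twists as generators and four kinds of relations (Theorem~\ref{GL}).

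Write $N_{g,n}$ for the non-orientable surface of genus $g\geq 1$ with $n$ boundary components. Omori~\cite{Omori} found the analogous presentation for $\M(N_{g,n})$, $n\in\{0,1\}$. His proof starts from Theorem~\ref{GL} and from Stukow's finite presentation~\cite{Stukow2}. It derives Stukow's relations one by one, and then expresses six types of generators in terms of Stukow's. Stukow's presentation rests on the long computation of Paris--Szepietowski~\cite{PS}, and separate presentations are needed in low genus. Later, Kobayashi--Omori treated $n\geq 2$~\cite{KO1} and the twist subgroup~\cite{KO2}, and Kobayashi~\cite{Kobayashi2} reduced the set of relations. These works also depend on \cite{PS}.

In this paper, we prove Omori's theorem (Theorem~\ref{main}) with Theorem~\ref{GL} as the only presentation taken as known. The presented group $G$ maps to $\M(N_{g,1})$ with central kernel $K$. By induction on $g$, the stabilizer of each one-sided curve lifts to $G$. This places a set on which $K$ acts freely over each vertex of the complex of one-sided arcs. We identify these sets along edges, compatibly on triangles. The complex is simply connected, so there is a parallel section. Each generator of $G$ fixes that section, and hence $K=1$.

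Obtaining presentations from actions on simply connected complexes is a classical method (see \cite{Brown,Putman2}), and it was applied to curve complexes of non-orientable surfaces in \cite{Szepietowski0,PS}. The complex used here is Wahl's~\cite{Wahl}, and Lemma~\ref{flow} is her application of Hatcher's surgery~\cite{Hatcher}. We describe crosscap pushing by blowups as Szepietowski~\cite{Szepietowski1} does. The first step of Lemma~\ref{stab} reproves a case of the presentation of surface groups by simple loops, due to Putman~\cite{Putman1} and Kobayashi~\cite{Kobayashi1}.

\section{Preliminaries}

A {\it curve} is a simple closed curve in the interior of a surface, and $\Nb(A)$ is a regular neighborhood of $A$. We freely use the change of coordinates principle and two standard facts on surfaces of negative Euler characteristic: finitely many non-separating curves or arcs can be put simultaneously in pairwise minimal position, and a non-isotopic pair in minimal position is unique up to ambient isotopy (see \cite[Chapters~1 and 2]{FM}, and \cite[Section~3]{Szepietowski0} for one-sided curves).

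\subsection{Dehn twists and the Gervais--Luo presentation}

A two-sided curve $c$ and an orientation of $\Nb(c)$ determine a right-handed Dehn twist $t_c$. The other orientation gives $t_c^{-1}$. A {\it $2$-chain relation} is $(t_{c_1}t_{c_2})^6=t_\delta$, where $c_1$ and $c_2$ cross once and $\delta=\partial\Nb(c_1\cup c_2)$. A {\it lantern relation} is $t_{\delta_{12}}t_{\delta_{23}}t_{\delta_{13}}=t_{\delta_1}t_{\delta_2}t_{\delta_3}t_{\delta_4}$, for the three usual interior curves and the four boundary curves of an embedded four-holed sphere. In each relation the twists are right-handed for one orientation of the supporting subsurface.

\begin{thm}[\cite{Gervais}, \cite{Luo}]\label{GL}
The mapping class group of a compact connected oriented surface is generated by the twists $t_c$. Defining relations are: $t_c=1$ if $c$ bounds a disk; $t_dt_ct_d^{-1}=t_{t_d(c)}$ if $c$ and $d$ meet at most once; the $2$-chain relations; and the lantern relations.
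\end{thm}

\subsection{Crosscap pushing maps and one-sided curves}

Collapsing a one-sided curve $a\subset S$ to a point $x_a$ gives a surface $S_a$. Curves $\alpha$ crossing $a$ once correspond to simple loops $\overline\alpha$ at $x_a$, and $\alpha$ is two-sided exactly when $\overline\alpha$ is one-sided. Blowing up $x_a$ gives a homomorphism $\M(S_a,x_a)\to\M(S)$. For oriented $\alpha$, the {\it crosscap pushing map} $Y_{a,\alpha}$ is the image of the map which pushes $x_a$ along $\overline\alpha$. If $\alpha$ is two-sided, $Y_{a,\alpha}$ is called a {\it crosscap slide}; it preserves $\alpha$ and reverses the direction of $a$. We multiply loops in the order which makes pushing a homomorphism. We need two standard facts.

\begin{enumerate}
\item[(P1)] If $\partial F\neq\emptyset$, pushing and forgetting an interior point $x$ give the Birman exact sequence $1\to\pi_1(F,x)\to\M(F,x)\to\M(F)\to1$. Thus $\M(F,x)=\pi_1(F,x)\rtimes\M(R)$, where $R\cong F$ is the complement of a collar of $\partial F$ containing $x$.
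\item[(P2)] If $S=N_{g,1}$ and $g\geq2$, blowup maps $\M(S_a,x_a)$ isomorphically onto the stabilizer $\Stab(a)$ of the isotopy class of $a$.
\end{enumerate}

In (P2), surjectivity is isotopy extension. An element of the kernel preserves the local orientation at $x_a$, because $a$ is not conjugate to $a^{-1}$ in the free group $\pi_1(S)$. It is then trivial, because regluing the surface cut along $a$ kills only the powers of the twist about the new boundary curve \cite[Lemma~4.1]{Szepietowski0}.

Let $S=N_{g,1}$. We use the same letter for a curve and its class in $H_1(S;\mathbb Z_2)$. The intersection form is non-degenerate, so there is a unique class $w$ with $w\cdot z=z\cdot z$ for all $z$. A curve $a$ is one-sided exactly when $a\cdot a=1$. We call a one-sided curve {\it characteristic} if its class is $w$, and {\it ordinary} otherwise. For a graph $\Gamma\subset\operatorname{int}S$, the classes carried by $S-\Gamma$ are those orthogonal to all classes carried by $\Gamma$. Hence
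\begin{equation}\label{dual}
S-\Gamma\text{ contains a one-sided curve}\iff \Gamma\text{ does not carry }w.
\end{equation}
In particular, $a$ is characteristic exactly when $S_a$ is orientable, and two disjoint one-sided curves are both ordinary.

A one-holed Klein bottle $Q\cong N_{2,1}$ contains a unique non-separating two-sided curve $\kappa$ up to isotopy (see \cite[Appendix~A]{Stukow1}).

\begin{lem}\label{klein}
If a one-sided curve $a\subset Q$ crosses $\kappa$ once, then $t_\kappa^{\pm1}(a)$ can be isotoped off $a$ in $Q$. For any disjoint one-sided curves $a,b\subset Q$, exactly one of $t_\kappa^{\pm1}$ carries $a$ to $b$ in $Q$. We denote it by $t_Q(a,b)$.
\end{lem}

\begin{proof}
The curve $t_\kappa^{\pm1}(a)$ can be drawn with just one point on $a$. This point is not a crossing, since $a\cdot(a+\kappa)=0$. Any two disjoint one-sided curves cut $Q$ into a pair of pants, so every pair $(a,b)$ is diffeomorphic to a pair obtained in this way. Finally, $t_\kappa(a)$ and $t_\kappa^{-1}(a)$ are not isotopic: their integral classes are $a\pm\kappa$, and $a,\kappa$ is a basis of $H_1(Q;\mathbb Z)$.
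\end{proof}

\subsection{Wahl's complex of one-sided arcs}

Let $F$ be a non-orientable surface and $p\in\partial F$. A {\it based arc} is a simple loop meeting $\partial F$ only at $p$. Based arcs are called disjoint if they meet only at $p$. The vertices of $\A(F)$ are the isotopy classes of one-sided based arcs, and vertices span a simplex if they have disjoint representatives.

Moving $p$ into the interior turns each vertex into a one-sided curve, and every one-sided curve arises in this way. A simplex becomes a bouquet of loops. Replace these loops by chords in a small disk about their common point. Two of the resulting curves cross once if the ends of the arcs alternate at $p$, and are disjoint otherwise.

\begin{lem}[{\cite[Lemma~2.5]{Wahl}}]\label{flow}
$\A(F)$ is connected and simply connected.
\end{lem}

\begin{proof}
Fix an oriented one-sided based arc $e$. Represent an edge loop, possibly a single vertex, by arcs $u_i$ such that consecutive arcs are disjoint and all crossings with $e$ are distinct. Suppose that the first crossing along $e$ lies on $u_i$. The initial segment of $e$ and the two halves of $u_i$ form two based arcs whose classes add up to $u_i$. So one of them, $u_i'$, is one-sided. After a small push, $u_i'$ is disjoint from $u_{i-1}$, $u_i$ and $u_{i+1}$, and crosses $e$ fewer times than $u_i$ does. Replacing $u_i$ by $u_i'$ is a homotopy of the loop. Repeating this moves the loop into the star of $e$.
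\end{proof}

\begin{lem}\label{dualarc}
Let $u$ be a vertex of a simplex of $\A(N_{g,1})$ whose homology class is not in the span of the other vertices. Then some based arc $e$, disjoint from the simplex, satisfies $e\cdot u=1$ and $e\cdot v=0$ for the other vertices $v$.
\end{lem}

\begin{proof}
Both sides of $u$ lie in the same complementary region of the simplex. Otherwise the boundary of one of the two regions would give a linear relation involving $u$. In this region, join the two corners adjacent to one end of $u$.
\end{proof}

\section{Presentation for $\M(N_{g,n})$}

We prove the following theorem.

\begin{thm}[Omori~\cite{Omori}]\label{main}
Let $g\geq1$ and $n\in\{0,1\}$. Then $\M(N_{g,n})$ is generated by the $t_c$, for all two-sided curves $c$, and the $Y_{a,\alpha}$, for all one-sided curves $a$ and all curves $\alpha$ crossing $a$ once. Defining relations are:
\begin{enumerate}
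\item[(0)] $t_c=1$ if $c$ bounds a disk or a M\"obius band;
\item[(I)] $ft_cf^{-1}=t_{f(c)}$ and $fY_{a,\alpha}f^{-1}=Y_{f(a),f(\alpha)}$ for each generator $f$, where the orientations of $\Nb(c)$ and $\alpha$ are carried along by $f$;
\item[(II)] the $2$-chain relations;
\item[(III)] the lantern relations;
\item[(IV)] $Y_{a,\gamma}=Y_{a,\alpha}Y_{a,\beta}$ if $\overline\gamma=\overline\alpha\,\overline\beta$ in $\pi_1((N_{g,n})_a,x_a)$;
\item[(V)] $Y_{a,\alpha}=t_{\delta_1}t_{\delta_2}^{-1}$ if $\alpha$ is one-sided, where $\delta_1$ and $\delta_2$ are the right and left boundary curves of the oriented annulus $\Nb(\overline\alpha)$.
\end{enumerate}
\end{thm}

As usual, a generator depends only on the ambient isotopy class of its data, and reversing the orientation of $\Nb(c)$ or $\alpha$ denotes its inverse. This convention accounts for the signs written in \cite{Omori}.

For any compact connected surface $S$, let $G(S)$ be the group with these generators and relations, and let $\varphi\colon G(S)\to\M(S)$ be the natural homomorphism. An embedding $R\subset S$ induces a homomorphism $G(R)\to G(S)$. If $S$ is orientable, $\varphi$ is an isomorphism by Theorem~\ref{GL}.

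We first show that $\varphi$ is an isomorphism for $S=N_{g,1}$, by induction on $g$. In the M\"obius band, every two-sided curve bounds a disk or a M\"obius band, and there are no crosscap slides. So $G(N_{1,1})=1$ by (0) and (V). Also $\M(N_{1,1})=1$ by \cite[Theorem~3.4]{Epstein}.

Until Section~\ref{closed}, let $S=N_{g,1}$ with $g\geq2$, and put $G=G(S)$, $K=\ker\varphi$ and $\A=\A(S)$. The group $G$ acts on isotopy classes of curves and on $\A$ through $\varphi$. Relations~(I) extend to all $f\in G$, so $K$ is central.

\subsection{Stabilizers of one-sided curves}

For a one-sided curve $a$, let $G_a\subset G$ be generated by all $Y_{a,\alpha}$ and all generators whose curves are disjoint from $a$. By (I), $fG_af^{-1}=G_{f(a)}$.

\begin{lem}\label{stab}
$\varphi$ maps $G_a$ isomorphically onto $\Stab(a)$.
\end{lem}

\begin{proof}
Cut $S_a$ along disjoint proper arcs into a disk containing $x=x_a$. The simple loops $\overline\alpha_i$ dual to these arcs form a free basis of $\pi_1(S_a,x)$. Define a homomorphism $Y\colon\pi_1(S_a,x)\to G_a$ by $Y(\overline\alpha_i)=Y_{a,\alpha_i}$.

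We claim that $Y(\overline\alpha)=Y_{a,\alpha}$ for every simple loop $\overline\alpha$. We use induction on the number of its crossings with the cutting arcs. If there is at most one, then $\overline\alpha$ is homotopic to $1$ or some $\overline\alpha_i^{\pm1}$, and (IV) gives the claim. Otherwise $\overline\alpha$ meets the disk in at least two chords. Join $x$ to another chord by a segment whose interior misses $\overline\alpha$. This writes $\overline\alpha$ as a product of two simple loops with fewer crossings, and (IV) again gives the claim.

Let $P$ be the image of $Y$. Take $R\subset S_a$ as in (P1), and let $H\subset G_a$ be the image of $G(R)$. By (I), $H$ normalizes $P$. Since $R$ is orientable or diffeomorphic to $N_{g-1,1}$, we have $G(R)\cong\M(R)$. By (P1) and (P2), $\varphi$ maps $PH$ isomorphically onto $\Stab(a)$.

It remains to show that $PH$ contains each generator whose curves miss $a$. Suppose that these curves do not separate $x$ from $\partial S_a$. Then they miss a collar containing $x$, so an element of $\M(S_a,x)$ carries them into $R$. By (I), the generator is conjugate under $PH$ to an element of $H$. This covers all crosscap slides, since $N_{2,1}$ has connected boundary. If a two-sided curve $c$ separates $x$ from $\partial S_a$, push it across $x$ to a curve $c'$ which does not. Then $t_c\in Pt_{c'}\subset PH$ by (V). By (V), the remaining generators are products of twists about curves missing $a$.
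\end{proof}

In each $G$-orbit of isotopy classes of one-sided curves choose a class $a_0$. For $a$ in that orbit, put
\[
E_a=\{fG_{a_0}\mid f\in G,\ f(a_0)=a\}\subset G/G_{a_0}.
\]
Each $f\in G$ maps $E_a$ bijectively to $E_{f(a)}$, and $G_a$ acts trivially on $E_a$. By Lemma~\ref{stab}, $K$ acts freely and transitively on $E_a$. For a vertex $u$ of $\A$ with curve $a$, we put $E_u=E_a$.

In the next two subsections we define a bijection $\tau_{uv}\colon E_u\to E_v$ for every edge of $\A$, such that
\begin{equation}\label{equiv}
\tau_{vu}=\tau_{uv}^{-1},\qquad \tau_{f(u)f(v)}=f\tau_{uv}f^{-1}\quad(f\in G).
\end{equation}
Unless both vertices are characteristic, it will depend only on their curves $a,b$, and we write it as $\tau_{ab}$.

\subsection{Edges between ordinary curves}

Let $a$ and $b$ be disjoint one-sided curves. Joining them by an arc gives a one-holed Klein bottle $Q\supset a\cup b$. Let $\tau_{ab}$ be the action of $t_Q(a,b)\in G$ on $E_a$.

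This does not depend on $Q$. Indeed, when $a$ and $b$ are collapsed, two choices $Q,Q'$ become disks containing $x_a$ and $x_b$. Some ambient isotopy carries one disk to the other and returns both points to their places. By two applications of (P1), its final map is a product of pushes of one point along simple loops missing the other. The corresponding product $f$ of crosscap pushing maps lies in $G_a\cap G_b$, and $t_{Q'}(a,b)=ft_Q(a,b)f^{-1}$. So the two twists give the same map $E_a\to E_b$. Property \eqref{equiv} follows from (I).

\begin{lem}\label{through}
Let $a$ and $b$ be ordinary curves which are disjoint or cross once. Then there is a one-sided curve $d$ disjoint from both if they cross. In either case $\tau_{db}\tau_{ad}$ is the same for all such $d$, and it equals $\tau_{ab}$ if $a$ and $b$ are disjoint.
\end{lem}

\begin{proof}
If $a$, $b$ and $d$ are pairwise disjoint, choose $Q\supset a\cup b$ missing $d$. Then $t=t_Q(a,b)$ lies in $G_d$, so
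\begin{equation}\label{basic}
\tau_{db}=t\,\tau_{da}\,t^{-1}=\tau_{ab}\tau_{da}.
\end{equation}

Now let $a$ and $b$ cross once. Since $(a+b)\cdot a=0$, we have $w\neq a+b$, and $d$ exists by \eqref{dual}. Two disjoint choices $d,d'$ give the same map, by \eqref{basic} for the triples $a,d,d'$ and $b,d,d'$. Applying Lemma~\ref{flow} to the non-orientable components of $S-\operatorname{int}\Nb(a\cup b)$, we are left with the case where $d$ and $d'$ cross once.

Join the two crossing points by an arc whose interior misses the four curves, and contract it. After exchanging names within the two pairs if necessary, we get a bouquet whose half-edges have the cyclic order
\[
a\,b\,a\,b\,d\,d'\,d\,d',\qquad\text{that is,}\qquad(a\,b\,d\,d')(d\,d'\,a\,b).
\]
Pull the two bracketed groups apart, creating an edge $e$. Each of the four curves $z$ becomes $e\cup m_z$, where the four edges $m_z$ join the two ends of $e$. Every cycle $m_z\cup m_{z'}$ has class $z+z'$, so it is two-sided. Hence $\Sigma=\Nb(\bigcup_z m_z)$ is orientable. The four proper arcs $z\cap\Sigma$ have the same endpoints.

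For $z\in\{a,b\}$ and $z'\in\{d,d'\}$, the curve $\kappa=m_z\cup m_{z'}$ satisfies $\kappa\cdot z=1$. So the ends of $e$ leave $\kappa$ on opposite sides, and a twist $t_{zz'}$ about $\kappa$ carries $z\cap\Sigma$ to $z'\cap\Sigma$. By Lemma~\ref{klein} for $Q=\Nb(\kappa\cup e)$, this twist induces $\tau_{zz'}$. The product
\[
f=t_{ad'}^{-1}\,t_{bd'}\,t_{bd}^{-1}\,t_{ad}
\]
fixes the arc $a\cap\Sigma$ up to isotopy relative to its endpoints. In $\M(\Sigma)$ it is therefore a product of twists about curves missing this arc. Since $G(\Sigma)\cong\M(\Sigma)$, the same equality holds in $G$. Thus $f\in G_a$, which says that $\tau_{db}\tau_{ad}=\tau_{d'b}\tau_{ad'}$.
\end{proof}

For ordinary curves $a,b$ crossing once we define $\tau_{ab}=\tau_{db}\tau_{ad}$, and \eqref{equiv} holds. So for all ordinary $a,b$ meeting at most once,
\begin{equation}\label{via}
\tau_{ab}=\tau_{db}\tau_{ad}\quad\text{for every one-sided curve $d$ disjoint from }a\cup b.
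\end{equation}

\subsection{Edges at characteristic curves}\label{char}

Characteristic curves occur only when $g$ is odd.

\begin{lem}\label{pair}
Let a characteristic curve $c$ and an ordinary curve $a$ cross once. If $f\in G_c$ and $f(a)=a$, then $f\in G_a$.
\end{lem}

\begin{proof}
Represent $\varphi(f)$ by a diffeomorphism preserving $a$ and $c$. It fixes $\partial S$, so it preserves the orientation of $S-c$, and hence the direction of $c$. If it also preserves the direction of $a$, we may take it to be the identity near $a\cup c$. It is then a product of twists in the orientable surface $S-(a\cup c)$. By Lemma~\ref{stab}, $f$ equals the same product in $G_c$, so $f\in G_a$. It therefore suffices to find one element of $G_a\cap G_c$ which reverses $a$.

Since $a\neq w$, the loop $\overline a$ is non-separating in $S_c$. Let $a^+$ and $a^-$ be the boundary curves of $\Nb(\overline a)$. Choose a curve $\beta\subset S-c$ crossing each of $a^-$, $a$, $a^+$ once, and put $y=Y_{a,\beta}$. In $S_a$, the curves $a^\pm$ bound an annulus containing $x_a$. Orient $\beta$ so that $x_a$ leaves this annulus through $a^-$ and returns through $a^+$. On its return it pushes $a^+$ ahead of itself, so $y(a^+)=a^-$. Also $y(\beta)=\beta$.

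Put $h=t_\beta t_{a^+}$, with both twists right-handed in $S-c$, and consider
\[
r=h\,(yh^{-1}y^{-1})=(hyh^{-1})\,y^{-1}.
\]
The first expression is a product of twists about $\beta$, $a^+$ and $a^-$, so $r\in G_c$. In the second, $hyh^{-1}=Y_{h(a),h(\beta)}$. The curves $h(\beta)=a^+$ and $h(a)=t_\beta(a)$ can be isotoped off $a$, the latter by Lemma~\ref{klein}. So $r\in G_a$, and $r$ reverses $a$ because $y$ does.
\end{proof}

By Lemmas~\ref{stab} and \ref{pair}, the stabilizer in $G$ of such a pair $(c,a)$ is $K(G_c\cap G_a)$. It commutes with every $K$-equivariant bijection $E_c\to E_a$. We may therefore choose such a bijection $\tau_{ca}$ arbitrarily for one pair in each $G$-orbit, and extend by \eqref{equiv}.

Finally, let $c,c'$ be adjacent characteristic vertices of $\A$. Their ends alternate, since $c\cdot c'=1$. As they are homologous, together they bound a region $U$. This region is orientable and has one boundary circle, with two corners. It is not a disk, since $c$ and $c'$ are not isotopic. Let $e$ be a non-separating arc of $U$ joining the corners. Then $e\cdot c=1$, so $e$ is one-sided. Some curve in $U$ crosses $e$ once, so $e$ is ordinary. Define
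\begin{equation}\label{cc}
\tau_{cc'}=\tau_{ec'}\tau_{ce}.
\end{equation}
Any two choices of $e$ differ by a product of twists in $U$, which lies in $G_c\cap G_{c'}$. So $\tau_{cc'}$ is independent of $e$ and satisfies \eqref{equiv}.

\subsection{Proof that every triangle is flat}

Call a triangle $\{a,b,c\}$ of $\A$ {\it flat} if $\tau_{ac}=\tau_{bc}\tau_{ab}$. If three faces of a tetrahedron are flat, so is the fourth.

\medskip
\textbf{Case (1): no characteristic vertex.} If $w$ is not in the span of $a,b,c$, then by \eqref{dual} some one-sided curve misses all three, and \eqref{via} gives flatness. If one vertex is orthogonal to the other two, then \eqref{via} applies with that vertex as $d$. This covers $w=a+b$, for then $a\cdot b=0$ and $a\cdot c+b\cdot c=1$.

There remains $w=a+b+c$. Here the three classes are linearly independent. Also $a\cdot b=b\cdot c=c\cdot a$, and we may assume that this number is $1$. Take $e$ from Lemma~\ref{dualarc} with $u=a$. It is one-sided, since $e\cdot w=1$. It is not in the span of $a,b,c$, since every class in that span has the same product with $a$ and with $b$. So the other three faces of $\{a,b,c,e\}$ do not have $w$ in their spans, and they are flat.

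\medskip
\textbf{Case (2): only $c$ is characteristic.} Suppose that $a\cdot b=0$. The curves $a$ and $b$ are disjoint, and each crosses $c$ once. Let $Q$ be a regular neighborhood of $a$, $b$ and a subarc of $c$ joining them. Then $Q$ cut along $c$ is an annulus whose core has class $a+b$. Hence $t_Q(a,b)\in G_c$, and the computation \eqref{basic} applies with $c$ in place of $d$.

If $a\cdot b=1$, then $w$ is not in the span of $a,b$. Take $e$ from Lemma~\ref{dualarc} with $u=c$. It is one-sided since $e\cdot c=1$, and ordinary since $e\cdot a=0$. The faces $\{a,e,c\}$ and $\{b,e,c\}$ have just been treated, and $\{a,b,e\}$ is in Case~(1).

\medskip
\textbf{Case (3): at least two characteristic vertices $c,c'$.} Take $U$ and $e$ as in \eqref{cc}, and let $a$ be the third vertex. Suppose first that $a$ is ordinary. If $a\subset U$, it joins the two corners since $a\cdot c=1$, and it does not separate $U$ since $a\neq w$. So the triangle is flat by \eqref{cc}. If $a$ lies outside $U$, the other faces of $\{c,c',a,e\}$ are flat by \eqref{cc} and Case~(2).

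If $a$ is also characteristic, name the vertices so that their ends occur in the order $c\,c'a\,c\,c'a$. Then $a$ lies outside $U$, and the other faces of $\{c,c',a,e\}$ have just been treated.

\subsection{Injectivity of $\varphi$}

A {\it parallel section} $\sigma$ assigns to each vertex $u$ an element $\sigma(u)\in E_u$, so that $\sigma(v)=\tau_{uv}\sigma(u)$ on every edge. Such a section exists, because $\A$ is simply connected and its triangles are flat. Two parallel sections which agree at one vertex are equal. By \eqref{equiv}, $G$ permutes the parallel sections. Fix one, $\sigma$. An element $f\in G$ fixes $\sigma$ as soon as
\begin{equation}\label{fix}
\sigma(f(u))=f\sigma(u)\quad\text{for some vertex }u.
\end{equation}
We show that every generator fixes $\sigma$.

Let $t$ be a twist about a non-separating curve. As $S$ is non-orientable, some one-sided based arc $u$ crosses this curve once. Then $t(u)$ is adjacent to $u$, and $t$ induces $\tau_{u\,t(u)}$ by Lemma~\ref{klein}. This is \eqref{fix}.

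Let $y=Y_{a,\alpha}$ be a crosscap slide. An embedded path $\rho$ from $p$ to $x_a$ in $S_a$ determines a vertex $u_\rho$ with curve $a$, which runs along $\rho$, around $a$, and back. Drag a point of $\overline\alpha$ to $p$. The loop becomes a union of two such paths $\rho,\rho'$, which we name so that $y(u_\rho)=u_{\rho'}$. Pushing the based arc $\rho\cup\rho'$ off itself to one side gives a vertex $v$ adjacent to both $u_\rho$ and $u_{\rho'}$. Its curve $b$ is disjoint from $a$. Hence $\sigma(u_{\rho'})=\tau_{ba}\sigma(v)=\sigma(u_\rho)$. Since $y$ acts trivially on $E_a$, this is \eqref{fix}.

Next, consider $G_a=PH$ as in the proof of Lemma~\ref{stab}. Elements of $H$ satisfy \eqref{fix} at $u_\rho$, for a path $\rho$ in the collar. Each generator $Y_{a,\alpha_i}$ of $P$ is a crosscap slide or, by (V), a product of twists about non-separating curves. So $G_a$ fixes $\sigma$. This covers all crosscap pushing maps. It also covers twists about separating curves, since one side of such a curve contains a one-sided curve.

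Thus $G$ fixes $\sigma$. An element of $K$ fixes every vertex $u$, and therefore fixes $\sigma(u)$. Since $K$ acts freely on $E_u$, we conclude that $K=1$.

\subsection{Surjectivity of $\varphi$}

The curves of adjacent ordinary vertices are related by one or two twists. Two ordinary neighbors of a characteristic vertex $c$ give non-separating simple loops in the orientable surface $S_c$, so their curves are related by an element of $G_c\cong\M(S_c,x_c)$. Adjacent characteristic vertices have a common ordinary neighbor, by Section~\ref{char}. As $\A$ is connected, $G$ acts transitively on the isotopy classes of ordinary curves. Since $\varphi(G)$ also contains the stabilizer of an ordinary curve, $\varphi$ is onto. This completes the induction, and proves Theorem~\ref{main} for $n=1$.

\subsection{Closed surfaces}\label{closed}

Write $N_{g,0}=S\cup D$, where $S=N_{g,1}$, $g\geq1$, and $D$ is a disk. The homomorphism $\iota\colon G(S)\to G(N_{g,0})$ is onto, since the curves of each generator can be isotoped off $D$. The fibration of $\operatorname{Diff}(N_{g,0})$ over the connected space of embeddings of $D$ shows that $\M(S)\to\M(N_{g,0})$ is onto. It also shows that the kernel $L$ is generated by $t_{\partial D}$ and by pushes of $D$ along generators of the orientation-preserving subgroup of
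\[
\pi_1(N_{g,0})=\langle x_1,\dots,x_g\mid x_1^2\cdots x_g^2\rangle.
\]
This subgroup is generated by the two-sided simple loops $x_i^2$ and $x_ix_j$ $(i<j)$. Up to a power of $t_{\partial D}$, the push along such a loop is $t_{\delta}t_{\delta'}^{-1}$, where $\delta$ and $\delta'$ bound an oriented annulus containing $D$.

Identify $G(S)$ with $\M(S)$. Then $\iota(t_{\partial D})=1$ by (0), and $\iota(t_\delta t_{\delta'}^{-1})=1$ since $\delta$ and $\delta'$ are isotopic across the annulus. So $\iota$ kills $L$ and induces a surjection $\M(N_{g,0})\to G(N_{g,0})$. Its composition with $\varphi$ is the identity of $\M(N_{g,0})$. Hence $\varphi$ is an isomorphism, and Theorem~\ref{main} is proved.\qed

\end{document}
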